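\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\End}{\on{End}}
\newcommand{\Vect}{\on{Vect}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\Z}{\on{Z}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\obl}{\mathrm{obl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ftr}{\mathfrak{tr}}
\newcommand{\ot}{\otimes}
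\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\ad}{/_{\hspace{-0.2em}ad}\hspace{0.1em}}

\begin{document}

\title{Matrix coefficients and the character theory of a complex group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Nadler proved that the equivariant and monodromic Hecke
categories of a complex reductive group are semi-rigid, pivotal and
Calabi-Yau, and that their centers and traces are the category of unipotent
character sheaves. We give a short proof of the whole theorem. Each Hecke
category is the category of intertwiners of a categorical representation whose
matrix coefficient functor is left adjoint, up to a shift, to its action
functor. We deduce all the assertions from this adjunction, without computing
a bar complex or using monadic descent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

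The Hecke algebra of a finite group of Lie type consists of the intertwiners
of the space of functions on the flag variety. This is why its characters are
related to characters of the group. Ben-Zvi and Nadler \cite{BN} found a
counterpart for a complex reductive group, with functions replaced by
$\D$-modules and characters by Lusztig's character sheaves. They also showed
that the Hecke category has the duality properties needed to define an oriented
two-dimensional field theory.

We prove their theorem by following the elementary argument for finite groups,
which goes through matrix coefficients. The geometry enters in a single
adjunction. It comes from the properness of the flag variety and, in the
monodromic case, from Poincar\'e duality for the Cartan torus.

Section~\ref{intro results} recalls the definitions and states the theorem.
Section~\ref{intro method} explains the proof, and Section~\ref{intro earlier}
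compares it with earlier work.

\medskip
{\em Notation and conventions.}
Let $G$ be a complex reductive group, $B$ a Borel subgroup, $N$ its unipotent
radical, and $H=B/N$. We write $G\ad K$ for the quotient stack by the
conjugation action of a subgroup $K$. Categories are stable, presentable and
$\CC$-linear, and $\Fun$ denotes continuous (colimit-preserving) functors.
The unit category is $\Vect$, and a {\em line} is an invertible object of
$\Vect$. Right adjoints are marked with a superscript $R$. For a monoidal
category $A$, we write $\star$ for the product, $A^{op}$ for the opposite
product, and $A^e=A\ot A^{op}$.

\subsection{Hecke categories and character sheaves}\label{intro results}

We take the following definitions from \cite{BN}. We use none of the results of
that paper.

\begin{definition}
The Hecke category is $\cH_G=\D(B\bs G/B)$. The monodromic Hecke category
$\wt\cH_G\subset\D(N\bs G/N)$ is the full subcategory generated under colimits
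by pullbacks from $\cH_G$. The product on each is convolution.
\end{definition}

For $K=B$ or $N$, consider the horocycle correspondence
\begin{equation}\label{horocycle}
\xymatrix{
K\bs G/K & \ar[l]_-{\delta} G\ad K \ar[r]^-{p} & G\ad G.
}
\end{equation}
The functor $p_*\delta^!$ gives the Harish Chandra transforms
$F:\cH_G\to\D(G\ad G)$ and $\wt F:\wt\cH_G\to\D(G\ad G)$.

\begin{definition}
The category $\Ch_G\subset\D(G\ad G)$ of unipotent character sheaves is the
full subcategory generated under colimits by the image of $F$.
\end{definition}

A monoidal category $A$ has a center $\Z(A)=\Fun_{A^e}(A,A)$ and a trace
$\Tr(A)=A\ot_{A^e}A$, with canonical functors $\fz:\Z(A)\to A$ and
$\ftr:A\to\Tr(A)$. The cyclic bar construction gives $\Tr(A)$ an action of
$S^1$.

\begin{definition}
1) $A$ is {\em semi-rigid} if it is compactly generated and its compact objects
have left and right duals.

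2) A {\em pivotal structure} on a semi-rigid $A$ is a monoidal isomorphism
between left and right duality, or equivalently between the double dual and the
identity.

3) A {\em Calabi-Yau structure} on $A$ is an $S^1$-invariant functor
$\Tr(A)\to\Vect$ for which the composite $A\ot A\to A\to\Tr(A)\to\Vect$ is the
evaluation of a self-duality.
\end{definition}

\begin{theorem}[\cite{BN}; Theorems \ref{thm Hecke} and \ref{thm monodromic}
below]\label{main}
Let $A$ be $\cH_G$ or $\wt\cH_G$.

1) $A$ is semi-rigid and has canonical pivotal and Calabi-Yau structures.

2) There are canonical equivalences $\Tr(A)\simeq\Ch_G\simeq\Z(A)$. They
identify $\ftr$ with the Harish Chandra transform ($F$ or $\wt F$), and $\fz$
with its right adjoint.
\end{theorem}

\subsection{Matrix coefficients}\label{intro method}

\subsubsection{The model: finite groups}
Let $V$ be a unitary representation of a finite group $\Lambda$, with algebra
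of intertwiners $A$. The matrix coefficient map
$V\ot V^*\to\CC[\Lambda]$ is adjoint to the action map
$\CC[\Lambda]\to\End(V)$, and it embeds $V\ot_AV^*$ in $\CC[\Lambda]$.
Passing to class functions identifies the center and the cocenter of $A$ with
the span of the characters occurring in $V$. The ordinary trace on $V$, divided
by $|\Lambda|$, makes $A$ a symmetric Frobenius algebra.

\subsubsection{The categorical argument}
A compactly generated category $P$ with an action of $G$ has matrix coefficient
and action functors
$$
\xymatrix{
c:P\ot P^\vee \ar@<.5ex>[r] & \ar@<.5ex>[l] \D(G):a.
}
$$
We call $P$ {\em unitary} if $c^R\simeq\lambda\ot a$ for a line $\lambda$. Let
$A$ be the category of intertwiners of $P$.

The product of $A$ is obtained from $c$ by tensoring, so it has an explicit
right adjoint. This produces the duals. The $G$-coinvariants of the ordinary
trace on $P$ give the Calabi-Yau structure, and the same functional
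trivializes the double dual. One commutative square shows that
$P\ot_AP^\vee\to\D(G)$ is fully faithful, and the center and trace follow by
passing to conjugation invariants. These steps occupy Sections~\ref{rigidity}
and~\ref{centers}. Sections~\ref{Hecke} and~\ref{monodromic} check that
$\D(G/B)$ and its monodromic variant are unitary.

\subsection{Relation to earlier work}\label{intro earlier}

The proof in \cite{BN} finds the center by totalizing a cosimplicial diagram of
$\D$-module categories. It requires a theory of integral transforms over
classifying stacks and a comparison of bar and cobar complexes. Duals and the
Calabi-Yau structure come from separate geometric constructions, and the
arguments are then adapted to the monodromic case.

The closest antecedent of our proof is the Morita theory of Ben-Zvi, Gunningham
and Orem \cite{BGO}. They compare $\D(G)$ with $\D(N\bs G/N)$ through
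$\D(N\bs G)$, using the adjunction between evaluation and action relative to
$\D(H)$. Our Proposition~\ref{embedding} is a case of their embedding result,
which they prove by monadic descent for a bar complex. Gaitsgory, Rozenblyum and
Varshavsky \cite{GRV} reprove that Morita equivalence for $\ell$-adic sheaves and
identify character sheaves as a trace in the resulting framework. Other
calculations of centers and traces of Hecke categories appear in
\cite{BFO,BITV,Et,HL,Zhu}. Calabi-Yau structures are constructed for $\D(G)$ in
\cite{BGN}, and for ind-coherent convolution categories in \cite{Ok}.

The simplification here has three parts. Lemma~\ref{comparison} replaces
descent. The circle invariance is inherited from the trace of a dualizable
object, so no cyclic diagram of stacks is needed. Finally, one adjunction gives
both halves of the theorem for both categories.

Several smaller ideas are borrowed. Obtaining duals from a bilinear right
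adjoint to the product, and reading the double dual from the bimodule $A^\vee$,
belong to the theory of rigid and semi-rigid categories
\cite[Chapter~1, \S9]{GR}, \cite[Appendix~C]{AGKRRV}, \cite[\S3]{BN}.
Lemma~\ref{cyclic} uses the classical matrix argument for Morita invariance of
cyclic homology \cite{Lo}. Proposition~\ref{averaging}(1) is a known theorem
\cite{Be}, \cite[Appendix~B]{Ga}, for which we include a proof. The line in
Proposition~\ref{averaging}(2) is an analogue of Klein's dualizing
spectrum~\cite{Kl}.

\section{Preliminaries on categories and group actions}\label{prelim}

This section lists the foundations we assume and proves three general facts.

\subsection{Adjunctions}
We use the formalism of \cite{HA} and \cite[Chapter~1]{GR}. An adjunction of
module categories means one in their $(\infty,2)$-category, so both functors are
continuous and linear. Relative tensor products and functor categories are
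2-functors in each variable, and hence preserve such adjunctions. A compactly
generated category $C$ is dualizable, and $C^\vee=\Fun(C,\Vect)$ is compactly
generated with compact objects $[x]=\Hom(x,-)$, for $x$ compact.

We say that a functor {\em generates} if its image generates the target under
colimits. Equivalently, its right adjoint is conservative. Relative tensor
products preserve this property, and every projection $M'\ot M\to M'\ot_RM$ has
it.

\begin{lemma}\label{comparison}
Let $\eta:\Phi\to\Psi$ be a natural transformation of 2-functors with values in
categories. Let $f:X\to Y$ be a morphism with a right adjoint in their source.
Suppose $\eta_X$ is an equivalence and $\Phi(f)$ generates. Then $\eta_Y$ is
fully faithful. It is an equivalence if $\Psi(f)$ also generates.
\end{lemma}

\begin{proof}
Let $x\in\Phi(X)$ and $y\in\Phi(Y)$. Naturality of $\eta$ with respect to $f$,
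$f^R$ and the unit gives a commutative square
$$
\xymatrix{
\Hom(\Phi(f)x,\,y)\ar[r]^-\sim\ar[d]_-{\eta_Y} &
\Hom(x,\,\Phi(f^R)y)\ar[d]^-{\eta_X}\\
\Hom(\Psi(f)\eta_Xx,\,\eta_Yy)\ar[r]^-\sim &
\Hom(\eta_Xx,\,\Psi(f^R)\eta_Yy).
}
$$
The right arrow is invertible, hence so is the left. The objects $\Phi(f)x$
generate, so $\eta_Y$ is fully faithful. Its image is then closed under colimits
and contains the image of $\Psi(f)$.
\end{proof}

\subsection{Cyclic invariance of the trace}
Let $\cS$ be a symmetric monoidal $\infty$-category with unit $1$. Assume it has
small colimits, preserved by the tensor product in each variable, and that finite
sums and products agree. For an algebra $E$ in $\cS$, the object $\Tr(E)$ with
its $S^1$-action is functorial in $E$. It commutes with finite products of
algebras and with continuous symmetric monoidal functors.

\begin{lemma}\label{cyclic}
If $V\in\cS$ is dualizable, then $\ev:\End(V)=V\ot V^\vee\to1$ factors
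canonically through an $S^1$-invariant morphism $\Tr(\End(V))\to1$.
\end{lemma}

\begin{proof}
Put $W=1\oplus V$ and $E=\End(W)=W\ot W^\vee$. Then
$\Tr(E)=W^\vee\ot_EW$. Evaluation $W^\vee\ot_EW\to1$ is an equivalence: since
$1$ is a summand of $W^\vee$, it is a retract of the equivalence
$W^\vee\ot_E(W\ot W^\vee)\to W^\vee$. Thus $\Tr(E)\simeq1$, and $\ftr$ becomes
evaluation.

The block diagonal homomorphism $1\times\End(V)\to E$ induces an
$S^1$-equivariant map
$$
\Tr(1)\oplus\Tr(\End(V))\longrightarrow\Tr(E).
$$
Its first component is an equivalence, and $S^1$ acts trivially on $\Tr(1)=1$.
The required morphism is the second component followed by the inverse of the
first.
\end{proof}

\subsection{$\D$-modules and group actions}
Our stacks are quotients of finite type schemes by affine algebraic groups. We
use the functors $f^!$ and $f_*$ for schematic maps, with base change. There are
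adjunctions $f_*\dashv f^!$ for $f$ proper, and $f^![-2d]\dashv f_*$ for $f$
smooth of relative dimension $d$. For schemes, we have
$\D(X)\ot\D(Y)=\D(X\times Y)$ and Verdier self-duality. The category of
$\D$-modules on any of our stacks is compactly generated
\cite[Theorem~8.1.1]{DG}.

Let $K$ be an affine algebraic group. A {\em $K$-category} is a module for
$\D(K)$ under convolution. De Rham cohomology $\Gamma:\D(K)\to\Vect$ defines the
trivial module. Invariants and coinvariants are
$$
C^K=\Fun_{\D(K)}(\Vect,C),\qquad C_K=\Vect\ot_{\D(K)}C,
$$
with canonical functors $\obl:C^K\to C$ and $\pr:C\to C_K$. The following facts
are standard \cite{Be,Ga}. The first two reflect the Hopf algebra structure of
$\D(K)$, and the third is smooth descent.

\begin{enumerate}
\item[(G1)] $K$-categories are symmetric monoidal under $\ot$, with the diagonal
action. Limits, colimits and duals are computed on underlying categories, and
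inversion identifies right and left modules. We have
$$
\Fun_{\D(K)}(M,M')=\Fun(M,M')^K,\qquad M'\ot_{\D(K)}M=(M'\ot M)_K.
$$
For a bimodule $E$ with the adjoint action,
$\Fun_{\D(K)^e}(\D(K),E)=E^K$ and $\D(K)\ot_{\D(K)^e}E=E_K$.
\item[(G2)] A continuous right adjoint of an equivariant functor is equivariant.
(The universal element of $K$ acts on $\D(K)\ot C$ by an equivalence, so the lax
equivariance of the adjoint is strict.)
\item[(G3)] For a $K$-scheme $Y$, we have $\D(Y)^K=\D(Y/K)$, and $\obl$ is
$!$-pullback. This is compatible with pullback and pushforward along equivariant
maps.
\end{enumerate}

\subsection{Averaging}
For a $K$-category $C$, let $C^\circ\subset C$ be the subcategory generated by
the image of $\obl$.

\begin{prop}\label{averaging}
1) There is a natural equivalence $C_K\simeq C^K$, under which
$\obl[-2\dim K]$ is left adjoint to $\pr$. In particular, for $C=\D(Y)$ the
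functor $\pr$ is pushforward to $Y/K$.

2) There is a canonical line $\ell_K$ such that the restriction of $\pr$ to
$C^\circ$ is left adjoint to $\ell_K\ot\obl$.

Both statements are compatible with any commuting group action on $C$.
\end{prop}

\begin{proof}
Put $R=\D(K)$. By (G3), $R^K=\Vect$, and $\obl$ is the functor
$\omega:\Vect\to R$ sending $\CC$ to the dualizing sheaf $\omega_K$. The
following discussion applies to both the left and the right action of $R$ on
itself.

Since $\omega_K$ is compact, the inclusion $R^\circ\to R$ has a continuous right
adjoint. By (G2), $R^\circ$ is a retract of $R$ as a module. The functor
$\Gamma:R^\circ\to\Vect$ generates and preserves compact objects, because
$H^*_{dR}(K)$ is nonzero and finite-dimensional. Its right adjoint $\Gamma^R$ is
thus continuous and equivariant, and so equals $\ell_K\ot\omega$ for some
complex $\ell_K$. By adjunction,
$$
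H^*_{dR}(K)\ot\ell_K\simeq\Hom(\omega_K,\ell_K\ot\omega_K)
\simeq\Gamma(\omega_K)^*.
$$
Comparing total dimensions shows that $\ell_K$ is a line.

Now consider the transformation of contravariant 2-functors of a left module $V$
$$
\eta_V:\Fun_R(V,R)\ot_RC\longrightarrow\Fun_R(V,C).
$$
It is an equivalence for $V=R$, hence for the retract $V=R^\circ$.
Precomposition with $\Gamma^R$ is left adjoint to precomposition with $\Gamma$,
which is conservative. So precomposition with $\Gamma^R$ generates, both for
$\Fun_R(-,R)$ and for $\Fun_R(-,C)$. By Lemma~\ref{comparison},
$\eta_{\Vect}:C_K\to C^K$ is an equivalence.

Under this equivalence, $\obl$ and $\pr$ are obtained by applying $-\ot_RC$ to
$\omega$ and $\Gamma$. Also $R^\circ\ot_RC\to C$ is fully faithful with image
$C^\circ$. The two adjunctions now follow by applying $-\ot_RC$ to
$\omega[-2\dim K]\dashv\Gamma$ and to
$\Gamma|_{R^\circ}\dashv\ell_K\ot\omega$.
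\end{proof}

\section{Matrix coefficients and rigidity}\label{rigidity}

In this section and the next, $G$ can be any affine algebraic group. We put
$\cG=\D(G)$, fix a compactly generated $G$-category $P$, and set
$$
Q=P^\vee,\qquad A=\Fun_\cG(P,P)^{op}.
$$
Thus $P$ is a $(\cG,A)$-bimodule and $Q$ is an $(A,\cG)$-bimodule.

\subsection{Unitary $G$-categories}
By (G1) and Proposition~\ref{averaging}, for every $G$-category $M$ we have
\begin{equation}\label{dual}
\Fun_\cG(P,M)=(Q\ot M)^G\simeq Q\ot_\cG M,
\end{equation}
naturally in $P$ and $M$. Hence $P$ is a dualizable $\cG$-module with dual
$Q\simeq\Fun_\cG(P,\cG)$, and $A\simeq Q\ot_\cG P$. The evaluation of this
duality is the {\em matrix coefficient functor}
$$
c:P\ot Q\longrightarrow\cG.
$$
As for any dualizable module, $c\ot_\cG P$ and $Q\ot_\cG c$ are the actions
$P\ot A\to P$ and $A\ot Q\to Q$. The product of $A$ is
\begin{equation}\label{product}
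\mu=Q\ot_\cG c\ot_\cG P:A\ot A\longrightarrow A.
\end{equation}
In the other direction we have the {\em action functor}
$a:\cG\to\End(P)=P\ot Q$. Both $c$ and $a$ are functors of $\cG$-bimodules.

\begin{definition}
We say that $P$ is {\em unitary} if it is given a line $\lambda$ and an
adjunction of $\cG$-bimodules $c\dashv\lambda\ot a$.
\end{definition}

\subsection{The Calabi-Yau structure}
The pairing $\ev:Q\ot P\to\Vect$ is $\cG$-balanced, so it descends to a functor
$\tau:A=Q\ot_\cG P\to\Vect$. Define also the functor of $A$-bimodules
$$
\Delta=Q\ot_\cG a\ot_\cG P:A\longrightarrow A\ot A,
$$
where $A\ot A$ carries the outer actions.

\begin{prop}\label{CY}
The functor $\tau$ factors canonically through a Calabi-Yau structure on $A$.
The resulting equivalence $\psi:A\to A^\vee$, $y\mapsto\tau(y\star-)$, has inverse
$f\mapsto(f\ot\id)\Delta(1)$.
\end{prop}

\begin{proof}
Contraction with $\ev$ is the action of $\End(P)$ on $Q$ or on $P$, and
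restricting along $a$ gives the action of $\cG$. Therefore
$$
(\tau\ot\id)\Delta\simeq\id\simeq(\id\ot\tau)\Delta.
$$
Since $y\cdot\Delta(1)\simeq\Delta(y)\simeq\Delta(1)\cdot y$, these are the
triangle identities for a self-duality with evaluation $\tau\mu$ and
coevaluation $\Delta(1)$. This gives the formula for $\psi^{-1}$.

For the circle invariance, let $\cS$ be the symmetric monoidal $\infty$-category
of $G$-categories, and give $A$ the trivial action. The action of $A$ on $Q$ is an
algebra map in $\cS$,
$$
\obl:A=(Q\ot P)^G\longrightarrow Q\ot P=\End(Q).
$$
Applying $\Tr$ and Lemma~\ref{cyclic}, we obtain an $S^1$-invariant map
$\Tr(A)\to\Vect$ in $\cS$. As $G$ acts trivially on $\Tr(A)$, this amounts to an
$S^1$-invariant functor $\Tr(A)\to\Vect^G$. Compose it with
$$
\Vect^G\simeq\Vect_G\longrightarrow\Vect,
$$
where the last arrow is induced by the identity of $\Vect$. The restriction to
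$A$ of the functor to $\Vect^G$ is $\ev^G$. By naturality in
Proposition~\ref{averaging}(1), it corresponds to $\ev_G$, so the composite
restricts to $\tau$.
\end{proof}

\subsection{Duals and the pivotal structure}
We write $x^R$ and $x^L$ for the duals of $x\in A$, when they exist, labelled so
that $(x^L\star-)\dashv(x\star-)\dashv(x^R\star-)$.

\begin{theorem}\label{thm rigid}
Suppose $P$ is unitary and $A$ is compactly generated. Then $A$ is semi-rigid
and has a canonical pivotal structure.
\end{theorem}

\begin{proof}
By \eqref{product}, there is an adjunction of $A$-bimodules
$\mu\dashv\lambda\ot\Delta$. Let $x\in A$ be compact. The functor
$x\star-=\mu\circ(x\ot\id)$ then has the right adjoint
$\lambda\ot([x]\ot\id)\Delta$ in right $A$-modules. The endofunctors of the right
module $A$ form the monoidal category $A$. Hence $x^R$ exists, and naturally in
$x$,
\begin{equation}\label{formula}
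x^R\simeq\lambda\ot([x]\ot\id)\Delta(1)\simeq\lambda\ot\psi^{-1}[x].
\end{equation}
The same argument for $-\star x$ produces $x^L$. So $A$ is semi-rigid.

Since $\psi$ is an equivalence, \eqref{formula} shows that $x\mapsto x^R$ is an
anti-autoequivalence of the compact objects. Its square extends by continuity to
a monoidal automorphism $\phi$ of $A$, the double dual. (Here and below,
compatibility with units is automatic for equivalences \cite[\S5.4.3]{HA}.)

We compute the bimodule $A^\vee$, with actions
$(y\cdot f\cdot y')(z)=f(y'\star z\star y)$, in two ways. First, for compact
$x,y,y'$, adjunction gives
$$
y\cdot[x]\cdot y'\simeq[\,y'^L\star x\star y^R\,],\qquad
(y'^L\star x\star y^R)^R\simeq\phi(y)\star x^R\star y'.
$$
These are identifications of bimodule structures: the first is passage to
adjoints, which is compatible with composition, and the second is the
anti-monoidal structure of duality. So the continuous extension $\theta$ of
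$[x]\mapsto x^R$ is an equivalence of bimodules $A^\vee\to{}_\phi A$, where the
left action on the target is twisted by $\phi$.

Second, $\tau$ factors through $\Tr(A)$, and
$\Fun(\Tr(A),\Vect)=\Fun_{A^e}(A,A^\vee)$. So $\psi:A\to A^\vee$ is an
equivalence of bimodules.

By \eqref{formula}, the bimodule equivalence
$\lambda^{-1}\ot\theta\psi:A\to{}_\phi A$ sends $1$ to $1$. It is therefore the
identity of the right module $A$. Its left linearity is a monoidal isomorphism
between the two left actions $\id,\phi:A\to\Fun_{A^{op}}(A,A)=A$. This is the
pivotal structure.
\end{proof}

\section{Centers and traces}\label{centers}

We now assume that $P$ is unitary, and calculate the center and trace of $A$
inside $\cG^G=\D(G\ad G)$.

\subsection{The ideal of matrix coefficients}
The functor $c$ is $A$-balanced, so it descends to a functor of $\cG$-bimodules
$$
\epsilon:J=P\ot_AQ\longrightarrow\cG.
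$$

\begin{prop}\label{embedding}
The functor $\epsilon$ is fully faithful and has a right adjoint in
$\cG$-bimodules.
\end{prop}

\begin{proof}
Apply Lemma~\ref{comparison} to the transformation
$\epsilon\ot_\cG-:J\ot_\cG-\to\id$ on left $\cG$-modules, and to the morphism
$c:P\ot Q\to\cG$, which has a right adjoint. The transformation is an equivalence
on $P$, where it is $P\ot_AA\to P$, and hence on $P\ot Q$. Since $Q\ot_\cG c$ is
the action of $A$ on $Q$, the functor $J\ot_\cG c$ is the projection
$P\ot Q\to J$, which generates. So $\epsilon$ is fully faithful.

Its image is generated by the values of $c$ on compact objects. These are
compact in $\cG$ because $c^R$ is continuous. Thus $\epsilon^R$ is continuous,
and it is bilinear by (G2) for $G\times G$.
\end{proof}

\subsection{Passing to conjugation invariants}
Define
$$
F_P=c_G\simeq c^G:A\longrightarrow\D(G\ad G),
$$
and let $\Ch(P)$ be the subcategory generated by its image. The right adjoint is
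$F_P^R=\lambda\ot a^G$, where $a^G(z)$ is the intertwiner $z\star-$ of $P$.
Therefore $\Ch(P)$ is the left orthogonal of
\begin{equation}\label{kernel}
\ker F_P^R=\{z\in\D(G\ad G)\mid z\star v\simeq0\text{ for all }v\in P\}.
\end{equation}

\begin{theorem}\label{thm center}
There are canonical equivalences $\Tr(A)\simeq\Ch(P)\simeq\Z(A)$. They identify
$\ftr$ with $F_P$, and $\fz$ with the restriction of $F_P^R$.
\end{theorem}

\begin{proof}
Balancing $P\ot Q$ over $\cG$ and over $A$ in the two possible orders gives
$$
\Tr(A)=A\ot_{A^e}(Q\ot_\cG P)\simeq\cG\ot_{\cG^e}(P\ot_AQ)=J_G.
$$
Under this equivalence, $\ftr$ is the functor $(P\ot Q)_G\to J_G$, so
$\epsilon_G\circ\ftr\simeq F_P$. By Proposition~\ref{embedding}, $\epsilon_G$ is
fully faithful. Since $\ftr$ generates, its image is $\Ch(P)$.

For the center, \eqref{dual} and its analogue for $Q$ give an adjunction between
$A$-bimodules and $\cG$-bimodules,
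$$
\Xi=P\ot_A-\ot_AQ\quad\dashv\quad\Xi^R=Q\ot_\cG-\ot_\cG P.
$$
We have $\Xi^R(\cG)=A$, and the counit at $\cG$ is $\epsilon$. Applying $\Xi^R$
to endofunctors of $\cG$ defines
$$
\zeta:\D(G\ad G)=\Fun_{\cG^e}(\cG,\cG)\longrightarrow
\Z(A)\simeq\Fun_{\cG^e}(J,\cG).
$$
In terms of the right hand side, $\zeta$ is precomposition with $\epsilon$.
Precomposition with $\epsilon^R$ is a left adjoint to $\zeta$, and it is fully
faithful because $\epsilon^R\epsilon\simeq\id$. Hence $\zeta$ restricts to an
equivalence from the left orthogonal of $\ker\zeta$ onto $\Z(A)$.

The endofunctor $\zeta(z)$ of $A=\Fun_\cG(P,P)$ is composition with $z\star-$.
Evaluating at $1$ gives $\fz\zeta\simeq a^G$. As $\fz$ is conservative,
$\ker\zeta=\ker F_P^R$, whose left orthogonal is $\Ch(P)$. Thus
$\lambda\ot\zeta:\Ch(P)\to\Z(A)$ is the required equivalence.
\end{proof}

\begin{remark}
If $A$ is compactly generated, we also recover its 2-dualizability, which is
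what \cite{BN} use to define a field theory. The unit of $\Xi\dashv\Xi^R$ is an
equivalence, so $\Fun_{A^e}(A,E)\simeq\Fun_{\cG^e}(J,\Xi E)$ for any bimodule
$E$. This is a natural retract of $(\Xi E)^G\simeq(\Xi E)_G$. It therefore
commutes with colimits in $E$ and with tensoring by categories. So $A$ is
dualizable as an $A^e$-module, as well as a category.
\end{remark}

\section{Hecke categories and character sheaves}\label{Hecke}

We return to a reductive group $G$ and apply the preceding results to
$\D(G/B)$. The first calculation also covers $\D(G/N)$, which we need in
Section~\ref{monodromic}.

\subsection{Matrix coefficients of induced categories}
Let $K=B$ or $N$, and put $P_K=\D(G/K)$. Verdier duality and inversion identify
its dual with $Q_K=\D(K\bs G)$. Consider the $G\times G$-equivariant
correspondence
\begin{equation}\label{corr}
\xymatrix{
G/K\times K\bs G & \ar[l]_-{u} G\times^KG \ar[r]^-{m} & G,
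}
\end{equation}
where $m$ is multiplication. The map $u$ is smooth of relative dimension
$\dim K$.

\begin{lemma}\label{kernels}
The monoidal category of intertwiners of $P_K$ is $\D(K\bs G/K)$, acting by right
convolution. The matrix coefficient and action functors are
$$
c_K=m_*u^!,\qquad a_K=u_*m^!,
$$
and $c_K^G$ is the functor $p_*\delta^!$ of \eqref{horocycle}.
\end{lemma}

\begin{proof}
For a $G$-scheme $Y$, \eqref{dual} and (G3) give
$$
\Fun_\cG(P_K,\D(Y))=\D((K\bs G\times Y)/G)=\D(K\bs Y).
$$
The integral kernel of $w\in\D(K\bs Y)$ is its pullback along
$(Kx,y)\mapsto Kxy$. So the functor attached to $w$ sends $v$ to the convolution
$v\star w$, defined by $!$-pullback and pushforward along
$$
G/K\times K\bs Y\longleftarrow G\times^KY\longrightarrow Y.
$$
Taking $Y=G/K$ shows that the monoidal functor given by the convolution action of
$\D(K\bs G/K)$ is an equivalence onto the intertwiners. Taking $Y=G$ gives the
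formula for $c_K$.

The kernel of $g\star-$, for $g\in\cG$, is the pushforward of
$g\boxtimes\omega_{G/K}$ along $(\gamma,xK)\mapsto(\gamma xK,Kx^{-1})$. The
isomorphism $G\times G/K\simeq G\times^KG$, $(\gamma,xK)\mapsto[\gamma x,x^{-1}]$,
identifies this map with $u$ and the first projection with $m$. This gives the
formula for $a_K$.

Finally, the map $(x,y)\mapsto yx$ identifies the quotient of \eqref{corr} by the
adjoint action of $G$ with \eqref{horocycle}.
\end{proof}

\subsection{Character sheaves}

\begin{theorem}\label{thm Hecke}
The $G$-category $\D(G/B)$ is unitary, and Theorem~\ref{main} holds for $\cH_G$.
\end{theorem}

\begin{proof}
For $K=B$, the map $m$ is proper, with fiber $G/B$. Hence $c_B=m_*u^!$ has the
right adjoint $u_*m^![-2\dim B]=a_B[-2\dim B]$, equivariantly for $G\times G$. So
$P_B$ is unitary. By Lemma~\ref{kernels}, its intertwiners form the compactly
generated category $\cH_G$, and $F_{P_B}=F$. Thus $\Ch(P_B)=\Ch_G$. Now apply
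Proposition~\ref{CY} and Theorems~\ref{thm rigid} and~\ref{thm center}.
\end{proof}

\section{Monodromic variant}\label{monodromic}

For $K=N$, the map $m$ is no longer proper. We will see that on monodromic
objects its pushforward still has the expected right adjoint.

\subsection{The monodromic principal series}
Let $\pi:G/N\to G/B$ be the projection, and let $i:\wt P\to P_N$ be the inclusion
of the subcategory generated by the image of $\pi^!$. It is a $G$-subcategory.
Since $\pi^!$ preserves compact objects, $\wt P$ is generated by compact objects
of $P_N$. So $i^R$ is continuous and equivariant.

The dual $\wt Q$ embeds in $Q_N$ by precomposition with $i^R$, which sends $[v]$
to $[iv]$. Verdier duality commutes with $\pi^!$ up to a shift, so the image is
generated by the pullbacks from $B\bs G$. We obtain a fully faithful functor of
$\cG$-bimodules
$$
\iota:\wt P\ot\wt Q\longrightarrow\D(G/N\times N\bs G)
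$$
whose image is generated by the pullbacks from $G/B\times B\bs G$. In terms of
endofunctors, $\iota(f)=ifi^R$ and $\iota^R(f)=i^Rfi$. By naturality of
\eqref{dual}, and because $i$ is equivariant, the matrix coefficient and action
functors of $\wt P$ are
\begin{equation}\label{restrict}
\wt c=c_N\circ\iota,\qquad\wt a=\iota^R\circ a_N.
\end{equation}

\begin{lemma}\label{monodromic Hecke}
The monoidal category of intertwiners of $\wt P$ is $\wt\cH_G$. It is compactly
generated, and $F_{\wt P}=\wt F$.
\end{lemma}

\begin{proof}
The functor $\iota^G$ identifies the intertwiners of $\wt P$ with those
intertwiners of $P_N$ that take values in $\wt P$ and vanish on its right
orthogonal. The inverse is restriction, which respects composition. So we obtain
a full subcategory of $\D(N\bs G/N)$, with product given by convolution and with
its own unit.

By Proposition~\ref{averaging}(1), $\iota^G\simeq\iota_G$. Its image is therefore
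generated by objects obtained by pulling back along the left arrow and pushing
forward along the top arrow of the Cartesian square
$$
\xymatrix{
G/N\times N\bs G\ar[r]\ar[d] & N\bs G/N\ar[d]\\
G/B\times B\bs G\ar[r] & B\bs G/B.
}
$$
Pushforward along the bottom arrow is $\pr$, which generates. By base change, the
image of $\iota^G$ is generated by the pullbacks from $\cH_G$, so it is
$\wt\cH_G$. The right arrow is smooth and schematic, so pullback along it
preserves compact objects, and $\wt\cH_G$ is compactly generated. The last
assertion follows from \eqref{restrict} and Lemma~\ref{kernels}.
\end{proof}

\subsection{Monodromic character theory}

\begin{theorem}\label{thm monodromic}
The $G$-category $\wt P$ is unitary, and Theorem~\ref{main} holds for
$\wt\cH_G$.
\end{theorem}

\begin{proof}
Factor $m$ as
$$
\xymatrix{
G\times^NG\ar[r]^-{\rho} & G\times^BG\ar[r]^-{\bar m} & G,
}
$$
where $\rho$ is an $H$-torsor and $\bar m$ is proper. The projection
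$G\times^NG\to G/B\times B\bs G$ factors through $\rho$. Hence $u^!\iota$ takes
values in the subcategory $\D(G\times^NG)^\circ$ generated by the image of
$\rho^!$. On this subcategory, Proposition~\ref{averaging}(2) says that $\rho_*$
has the right adjoint $\ell_H\ot\rho^!$. Composing adjunctions, we find that
$\wt c=\bar m_*\rho_*u^!\iota$ has the right adjoint
$$
\ell_H[-2\dim N]\ot\iota^Ru_*\rho^!\bar m^!
=\ell_H[-2\dim N]\ot\wt a.
$$
Each of these adjunctions is $G\times G$-equivariant. So $\wt P$ is unitary.

By Lemma~\ref{monodromic Hecke}, Proposition~\ref{CY} and
Theorems~\ref{thm rigid} and~\ref{thm center}, it remains only to see that
$\Ch(\wt P)=\Ch(P_B)$. The functor $\pi^!:P_B\to\wt P$ is equivariant and
conservative, and it generates. Hence an object of $\D(G\ad G)$ acts by zero on
$\wt P$ if and only if it acts by zero on $P_B$. The two kernels \eqref{kernel}
therefore agree, and so do their left orthogonals.
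\end{proof}

\end{document}
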